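\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{question}[subsubsection]{Question}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\oa}{\bar{0}}
\newcommand{\ob}{\bar{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Blocks of quasireductive supergroups]{Blocks of quasireductive supergroups in odd characteristic}
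\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a super analogue of Donkin's theorem on the blocks of a reductive group. For every quasireductive supergroup in odd characteristic, the blocks are governed by those of the Frobenius kernels, and these are generated by subgroups of rank one. We deduce closed descriptions of all blocks of the orthosymplectic and queer supergroups, and of the exceptional supergroups in characteristic at least five.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>2$. An affine algebraic supergroup $G$ over $k$ is `quasireductive' if its largest even subgroup $G_{\ev}$ is connected and reductive. This class contains the general linear, orthosymplectic, queer, periplectic and exceptional supergroups, as well as many which are far from simple. The simple $G$-modules are labelled by their highest weights, see \cite{Sh1}. The problem addressed in this paper is to decide when two of them lie in the same block.

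For reductive groups the answer is due to Donkin \cite{Don}, following the linkage principle \cite{An} and work of Humphreys and Jantzen \cite{HJ}. For supergroups, Marko and Zubkov described the blocks of $GL(m|n)$ in \cite{MZ1} and those of the periplectic supergroup in \cite{MZ3}. Recently Shibata \cite{Sh2} identified the typical blocks of a class of type I supergroups with blocks of the even subgroup. For $Q(n)$ and for the orthosymplectic supergroups there are linkage principles, that is, necessary conditions for two simple modules to lie in the same block. They are due to Brundan and Kleshchev \cite{BK} and to Marko and Zubkov \cite{MZ2}, respectively. To our knowledge the blocks of these two families, and of the exceptional supergroups, have not been determined in general.

One obstacle is the set of highest weights itself. For orthosymplectic supergroups its description involves the Mullineux map \cite{SW}, and in the exceptional cases it consists of long lists of conditions \cite{CSW}. A chain of reflections joining two highest weights will usually leave this set, so it does not directly produce any extension between simple modules.

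We avoid this obstacle with an idea of Cheng and Coulembier. In \cite[\S 3.3]{CC} they determine the blocks of a semisimple extension of a Takiff superalgebra over $\mathbb{C}$. They first link every highest weight to its translates by large multiples of $2\rho_0$, the sum of the positive even roots. All further linking then takes place far from the walls, where dominance imposes no constraint. Their translation comes from a large abelian odd subalgebra, and it is not available for most superalgebras in characteristic zero. We show that in characteristic $p$ it has a substitute for \emph{every} quasireductive supergroup: each highest weight $\la$ is linked to $\la^\flat+2p^s\rho_0$ for all large $s$, with $\la^\flat$ independent of $s$. The proof uses Steinberg modules, in the tradition of \cite{HJ,Don}.

Our main result, Theorem~\ref{ThmMain}, has two parts. First, two simple $G$-modules are in the same block if and only if their highest weights are linked for some thickened Frobenius kernel $G_rT$. Second, the latter relation is generated by the subgroups whose roots lie on one line. The second part follows the plan of Doty's proof of strong linkage \cite{Dot}, which was brought to supergroups in \cite{MZ1,MZ2}. Neither part uses a classification, an invariant form, central characters or a description of the highest weights.

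For an arbitrary $G$ this reduces the block problem to rank one. We carry out the rank one computations needed for all the families named above. This gives the blocks of the orthosymplectic supergroups for $p>2$ and of the exceptional supergroups for $p>3$ in Theorem~\ref{ThmClosed}, and the blocks of $Q(n)$ for $p>2$ in Theorem~\ref{ThmQ}. For instance, an atypical block of $SOSp(2l+1|2n)$ is determined by its core modulo $p$, so there are only finitely many such blocks.

The paper has four sections. Section~\ref{SecPrel} fixes notation and collects properties of $G_rT$-modules. Section~\ref{SecBlocks} contains the main theorem and its proof. Section~\ref{SecOne} treats supergroups of rank one, and Section~\ref{SecExpl} derives the explicit classifications.

\section{Preliminaries}\label{SecPrel}

Modules are finite-dimensional supermodules over $k$. Except in Remark~\ref{RemParity}, we identify a module with its parity shift, and blocks are understood accordingly. Characters are ordinary characters. We write $v_p$ for the $p$-adic valuation, with the conventions $v_p(0)=\infty$ and $p^\infty=0$.

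\subsection{Quasireductive supergroups}
We use \cite{Ja} for algebraic groups and \cite{Ma} for Harish-Chandra pairs. Fix a quasireductive supergroup $G$ with Lie superalgebra $\fg=\fg_{\oa}\oplus\fg_{\ob}$.

\subsubsection{}
A closed subgroup of $G$ is given by a pair $(A,\fa)$. Here $A$ is a closed subgroup scheme of $G_{\ev}$, and $\fa\subset\fg_{\ob}$ is an $A$-submodule with $[\fa,\fa]\subset\Lie A$. A module over $(A,\fa)$ is an $A$-module with a compatible action of $\Lie A\oplus\fa$. We write $D(-)$ for the algebra of distributions. The algebra $D(A,\fa)$ is free over $D(A)$, on either side, on the ordered products of distinct elements of a basis of $\fa$. For $r\ge1$, the $r$th Frobenius kernel of $(A,\fa)$ is $(A_r,\fa)$.

For a $G_{\ev}$-module $V$ we set
$$\Ind V:=D(G)\otimes_{D(G_{\ev})}V.$$
This is a $G$-module with character $\ch(\wedge\fg_{\ob})\ch V$, and $\Ind$ is left adjoint to restriction. Over $G_r$ it coincides with $D(G_r)\otimes_{D(G_{\ev,r})}V$.

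\subsubsection{}
Fix a maximal torus $T\subset G_{\ev}$, with character lattice $X$ and Weyl group $W$. Let $\Phi_{\oa}$ and $\Phi_{\ob}$ be the sets of non-zero weights of $\fg_{\oa}$ and $\fg_{\ob}$, and let $\Phi$ be their union. We assume neither that they are disjoint nor that $\Phi=-\Phi$. The derivative of $\la\in X$ is again denoted by $\la$.

Set $H=(T,\fg_{\ob}^T)$. An $H$-module of weight $\la$ is a module over the Clifford superalgebra of the form $\la([\cdot,\cdot])$ on $\fg_{\ob}^T$. Hence there is a unique simple one, which we call $u(\la)$.

A \emph{chamber} is a connected component of the complement of the root hyperplanes in $\mathrm{Hom}(X,\mathbb{R})$. The roots which are positive on a chamber $c$ define a unipotent subgroup $U^c$ and a Borel subgroup $B^c=HU^c$. Multiplication gives an isomorphism
$$D(U^{-c}_r)\otimes D(H_r)\otimes D(U^c_r)\;\cong\; D(G_r).$$
We fix a chamber $c$, with positive roots $\Phi^+$, and usually omit it from the notation. We write $\mu\le\la$ if $\la-\mu$ is a sum of elements of $\pm\Phi$ which are positive on $c$. Intervals for this order are finite. Finally, we set
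$$2\rho_0=\sum_{\alpha\in\Phi^+_{\oa}}\alpha,\qquad \tau=\sum_{\beta\in\Phi^+_{\ob}}\dim(\fg_{\ob})_\beta\,\beta,\qquad \sigma_r=2(p^r-1)\rho_0+\tau.$$
Thus $\sigma_r$ is the highest weight of $D(U_r)$, and it has multiplicity one.

\subsection{Modules over Frobenius kernels}

\subsubsection{}
For $\la\in X$ we have the $G_rT$-modules
$$\Delta_r^c(\la):=D(G_r)\otimes_{D(B_r^c)}u(\la)\qquad\text{and}\qquad \nabla_r(\la):=\Delta_r^{-c}(\la-\sigma_r).$$
The weight space $u(\la)$ is simple over $H$ and generates $\Delta_r^c(\la)$, so this module has a simple top $L^c_r(\la)$. As usual, these tops are all the simple $G_rT$-modules, their characters are linearly independent, and $L_r^c(\la)^\ast\cong L_r^{-c}(-\la)$.

We write $\la\approx_r\mu$ if $L_r(\la)$ and $L_r(\mu)$ lie in the same block of $G_rT$-modules. Tensoring with one-dimensional modules shows that
\begin{equation}\label{EqTrans}
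\la\approx_r\mu\quad\Longleftrightarrow\quad\la+p^r\gamma\approx_r\mu+p^r\gamma,\qquad\text{for }\gamma\in X,
\end{equation}
and that the composition multiplicities of $\Delta_r$ and $\nabla_r$ have the same invariance.

\begin{lemma}\label{LemStand}
\begin{enumerate}
\item The weights of $\nabla_r(\la)$ are $\le\la$. Its $\la$-weight space is $u(\la)$ and generates its socle, which is $L_r(\la)$. Moreover, $\nabla_r(\la)\cong\Delta_r^{-c}(-\la)^\ast$.
\item The rel. $\approx_r$ is generated by the pairs $(\la,\mu)$ for which $L_r(\mu)$ is a composition factor of $\Delta_r(\la)$ or of $\nabla_r(\la)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $\nabla_r(\la)$ is free over $A=D(U_r)$ on $u(\la-\sigma_r)$. The left integrals of a finite-dimensional Hopf superalgebra form a line, which for $A$ must be $A_{\sigma_r}$. The $U_r$-invariants in $\nabla_r(\la)$ are therefore $A_{\sigma_r}\otimes u(\la-\sigma_r)$. This is the $\la$-weight space and it is simple over $H$. Every non-zero submodule contains it, which gives the claim on the socle.

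In the same way, the $U_r$-invariants in $\Delta_r^{-c}(-\la)$ form its highest weight space. So its dual is generated by its lowest weight space $u(\la-\sigma_r)$, and is a quotient of $\nabla_r(\la)$. The dimensions agree, which proves Part (1).

Both $\Delta_r(\la)$ and $\nabla_r(\la)$ are indecomposable, so the pairs in Part (2) are linked. Conversely, let $E$ be a non-split extension with top $L_r(\la)$ and socle $L_r(\mu)$, where $\la\ne\mu$. If $\la\not\le\mu$, then $E_\la\cong u(\la)$ is $U_r$-invariant and generates $E$. Hence $E$ is a quotient of $\Delta_r(\la)$. Otherwise $\mu\not\le\la$, and the same argument shows that $E^\ast$ is a quotient of $\Delta_r^{-c}(-\mu)$. Then $E\subset\nabla_r(\mu)$.
\end{proof}

\begin{lemma}\label{LemMono}
Let $r\le s$ and let $Z$ stand for either $\Delta$ or $\nabla$.
\begin{enumerate}
\item If $[Z_r(\la):L_r(\mu)]\ne0$, then $[Z_s(\la):L_s(\mu)]\ne0$. In particular, $\la\approx_r\mu$ implies $\la\approx_s\mu$.
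\item A class of $\approx_1$ which is stable under translation by $p\mZ\Phi_{\oa}$ is also a class of $\approx_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\ch Z_s(\la)=q\ch Z_r(\la)$, where
$$q=\prod_{\alpha\in\Phi^+_{\oa}}\frac{1-e^{-p^s\alpha}}{1-e^{-p^r\alpha}}.$$
For Part (1) it suffices to show that $q\ch L_r(\nu)$ is the character of a $G_sT$-module for every $\nu$, since such a module has $L_s(\nu)$ as a composition factor.

The group $B_{\ev}$ acts on $\Delta_r(\nu)$, by conjugation on $D(G_r)$ and through $T$ on $u(\nu)$. This makes $\Delta_r(\nu)$ a $G_rB$-module. Let $J$ be the Jacobson radical of $D(G_r)$. It is stable under all automorphisms, hence homogeneous for weight and parity and stable under the smooth group $B_{\ev}$. The quotient $\Delta_r(\nu)/J\Delta_r(\nu)$ is non-zero and semisimple over $D(G_r)$. Taking homogeneous components of splittings shows that it is semisimple over $G_rT$, so it equals $L_r(\nu)$. Thus $L_r(\nu)$ extends to $G_rB$, and $D(G_s)\otimes_{D(G_rB_s)}L_r(\nu)$ has the required character.

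For Part (2) take $r=1$, and suppose that $[Z_s(\la):L_s(\mu)]\ne0$. Then $L_1(\mu)$ is a $G_1T$-composition factor of $Z_s(\la)$, and hence of $Z_1(\la-p\gamma)$ for some $\gamma\in\mZ\Phi_{\oa}$. So the given class contains $\la$ if and only if it contains $\mu$. We conclude by Part (1) and Lemma~\ref{LemStand}(2).
\end{proof}

We write $\la\approx\mu$ if $\la\approx_r\mu$ for some $r$, or equivalently for all large $r$. Clearly this forces $\la-\mu\in\mZ\Phi$.

\subsubsection{}\label{SecSub}
Let $M$ be a $G$-module. The images of the algebras $D(G_r)$ in $\mathrm{End}_k(M)$ stabilise to the image of $D(G)$. By \cite[I.7.15]{Ja}, for large $r$ the $G_rT$-submodules of $M$ are therefore precisely its $G$-submodules. In particular, a simple $G$-module restricts to $L_r(\la)$ for all large $r$, where $\la$ is its highest weight, and $\la$ determines the module. We denote it by $L(\la)$, and we let $X^+$ be the set of weights which arise in this way. For $\la,\mu\in X^+$ we write $\la\sim\mu$ if $L(\la)$ and $L(\mu)$ lie in the same block of $G$-modules.

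\section{Block decomposition}\label{SecBlocks}

\subsection{The main theorem}

\subsubsection{}\label{SecGallery}
Choose a sequence of adjacent chambers $c=c_0,c_1,\ldots,c_N=-c$ which crosses every root hyperplane exactly once. Let $\ell_i\subset X\otimes\mathbb{Q}$ be the line spanned by the roots which vanish on the wall between $c_{i-1}$ and $c_i$. Each line through a root occurs once in this list.

Let $P_i$ be the parabolic subgroup defined by a generic point of that wall. Its Levi factor $K_i$ is quasireductive, contains $H$, and has roots $\Phi\cap\ell_i$. We take $\Phi^+\cap\ell_i$ as its positive roots and set
$$\theta_i:=\sum_{j<i}\;\sum_{\alpha\in\Phi^+\cap\ell_j}\bigl(\dim(\fg_{\oa})_\alpha-\dim(\fg_{\ob})_\alpha\bigr)\alpha .$$

\begin{theorem}\label{ThmMain}
Let $G$ be a quasireductive supergroup over $k$.
\begin{enumerate}
\item For $\la,\mu\in X^+$, we have $\la\sim\mu$ if and only if $\la\approx\mu$.
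\item For every $r$, the relation $\approx_r$ on $X$ is generated by the pairs $(\la,\mu)$ such that, for some $i$, we have $\la+\theta_i\approx_r\mu+\theta_i$ for the supergroup $K_i$. The same holds with $\approx$ in place of $\approx_r$.
\end{enumerate}
\end{theorem}

The two parts are proved in the next two subsections, beginning with the second.

\subsection{Reduction to rank one}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(2)]
It suffices to treat a fixed $r$, which we drop from the notation. Let $\sigma^{(i)}$ be the weight $\sigma_r$ of the supergroup $K_i$. For $\la\in X$ we set
$$\la_i:=\la-\sigma^{(1)}-\cdots-\sigma^{(i)}\qquad\text{and}\qquad Z^i(\la):=\Delta^{c_i}(\la_i).$$
Then $Z^0(\la)=\Delta(\la)$ and $Z^N(\la)=\nabla(\la)$. The difference $\la_{i-1}-(\la+\theta_i)$ lies in $p^rX$ and does not depend on $\la$. By \eqref{EqTrans}, the generating pairs in the theorem are thus those for which $\la_{i-1}\approx_r\mu_{i-1}$ for $K_i$. Denote the equivalence relation which they generate by $\equiv$.

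Let $I_i$ be the exact functor which inflates a $K_{i,r}T$-module to $P_{i,r}T$ and then applies $D(G_r)\otimes_{D(P_{i,r})}-$. Both $B^{c_{i-1}}$ and $B^{c_i}$ lie in $P_i$, so
$$Z^{i-1}(\la)\cong I_i\Delta^{K_i}(\la_{i-1})\qquad\text{and}\qquad Z^i(\la)\cong I_i\nabla^{K_i}(\la_{i-1}).$$
By Lemma~\ref{LemStand}(1) for $K_i$, we obtain a morphism $\varphi_i:Z^{i-1}(\la)\to Z^i(\la)$ with non-zero image $Y^i(\la):=I_iL^{K_i}(\la_{i-1})$. Applying $I_i$ to composition series gives the following.
\begin{itemize}
\item[(a)] The module $Z^i(\la)$ is filtered by modules $Y^i(\nu)$ with $\nu\le\la$ and $\nu\equiv\la$.
\item[(b)] The kernel of $\varphi_i$ is filtered by modules $Y^i(\nu)$ with $\nu<\la$ and $\nu\equiv\la$.
\end{itemize}

Each $Z^i(\la)$ has a simple top. Hence all $Z^i(\la)$ and $Y^i(\la)$ lie in the block of $L(\la)$. If $L^{K_i}(\mu_{i-1})$ is a composition factor of $\Delta^{K_i}(\la_{i-1})$ or $\nabla^{K_i}(\la_{i-1})$, then $Y^i(\mu)$ is a subquotient of $Z^{i-1}(\la)$ or $Z^i(\la)$. By Lemma~\ref{LemStand}(2) for $K_i$, it follows that $\la\equiv\mu$ implies $\la\approx_r\mu$.

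For the converse, recall that $Y^i(\nu)$ is a quotient of $Z^{i-1}(\nu)$. Induction on $i$ and (a) then give:
\begin{itemize}
\item[(c)] Every composition factor of $Z^i(\la)$ occurs in some $\Delta(\nu)$ with $\nu\le\la$ and $\nu\equiv\la$.
\end{itemize}
Let $L(\mu)$ be a composition factor of $\Delta(\la)$ with $\mu\ne\la$. The image of $\varphi_N\cdots\varphi_1:\Delta(\la)\to\nabla(\la)$ is generated by vectors of weight $\la$, so it lies in the socle $L(\la)$. Therefore $L(\mu)$ occurs in the kernel of some $\varphi_i$. By (b) and (c), it occurs in some $\Delta(\nu)$ with $\mu\le\nu<\la$ and $\nu\equiv\la$. Intervals are finite, so repeating this step gives $\mu\equiv\la$. By (c) for $i=N$, the same holds for the composition factors of $\nabla(\la)$. Lemma~\ref{LemStand}(2) completes the proof.
\end{proof}

\subsection{Moving away from the walls}
The first lemma says that linkage for $G_rT$ becomes linkage for $G$ deep inside the dominant chamber.

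\begin{lemma}\label{LemDeep}
Let $\la,\mu\in X$ with $\la\approx_r\mu$. For all large $s$, the weights $\la+2p^s\rho_0$ and $\mu+2p^s\rho_0$ lie in $X^+$, and
$$\la+2p^s\rho_0\;\sim\;\mu+2p^s\rho_0.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{LemStand}(2) we may assume that $L_r(\mu)$ occurs in $\Delta_r(\la)$ or in $\nabla_r(\la)$, where we allow $\mu=\la$. Duality turns the second case into the first for the chamber $-c$, and it preserves the relation of lying in one block. So assume that $[\Delta_r(\la):L_r(\mu)]\ne0$. For $s\ge r$ we set
$$\eta=\la+2p^s\rho_0,\qquad\eta'=\mu+2p^s\rho_0,\qquad\kappa=\eta-\tau.$$
By translation and Lemma~\ref{LemMono}(1), we have $[\Delta_t(\eta):L_t(\eta')]\ne0$ for all $t\ge r$.

Let $\Gamma$ be the set of weights $\la-\mu-\tau+\omega$, with $\omega$ a weight of $\wedge\fg_{\ob}$. It is finite and independent of $s$. For large $s$, the weight $\kappa$ is dominant for $G_{\ev}$, and we have the Weyl module $V(\kappa)$. By Weyl's character formula, for large $s$ and all $\gamma\in\Gamma$, the dimension of $V(\kappa)_{\kappa-\gamma}$ is the value at $\gamma$ of the partition function of $\Phi^+_{\oa}$. Fix such an $s$, set $M=\Ind V(\kappa)$, and take $t\ge r$ so large that \ref{SecSub} applies to $M$ and $V(\kappa)$.

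Denote the standard modules for $G_{\ev,t}T$ by $\Delta^{\ev}_t$. The canonical map $\Delta_t^{\ev}(\kappa)\to V(\kappa)$ is surjective. By comparing dimensions, it is bijective in the weights $\kappa-\Gamma$. Hence the induced morphism
$$M':=D(G_t)\otimes_{D(G_{\ev,t})}\Delta_t^{\ev}(\kappa)\;\longrightarrow\; M$$
is injective on the $\eta'$-weight space. On the other hand,
$$M'\cong D(G_t)\otimes_{D(B_t)}E,\qquad\text{with}\quad E=D(B_t)\otimes_{D(B_{\ev,t})}k_\kappa.$$
The highest weight of $E$ is $\eta$, so $E$ contains $u(\eta)$ as a $B_tT$-submodule. Thus $\Delta_t(\eta)\subset M'$.

Let $V$ be the image of $\Delta_t(\eta)$ in $M$. The kernel of $\Delta_t(\eta)\to V$ does not have the weight $\eta'$. So $V$ has $L_t(\eta')$ as a composition factor, and it has simple top $L_t(\eta)$. By the choice of $t$, it is an indecomposable $G$-module with composition factors of highest weights $\eta$ and $\eta'$.
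\end{proof}

The second lemma moves every simple module to that region. For $\la\in X^+$, let $\xi$ be the lowest weight of $L(\la)$ and set
$$\la^\flat:=\xi+\tau-2\rho_0.$$

\begin{lemma}\label{LemShift}
Let $\la\in X^+$. For all large $s$, the weight $\eta=\la^\flat+2p^s\rho_0$ lies in $X^+$, and we have both $\la\approx_s\eta$ and $\la\sim\eta$.
\end{lemma}
\begin{proof}
Take $s$ so large that $L=L(\la)$ is simple over $G_sT$ and $\kappa=(p^s-1)\rho_0+\xi$ is dominant for $G_{\ev}$. Note that $(p^s-1)\rho_0\in X$ because $p$ is odd. Since $\eta=\xi+\sigma_s$, the module $\nabla_s(\eta)=\Delta_s^{-c}(\xi)$ has simple top $L$ and socle $L_s(\eta)$. This gives $\la\approx_s\eta$.

Let $H^0(-)$ denote induction to $G_{\ev}$ from its negative Borel subgroup. The Steinberg module $\St=H^0((p^s-1)\rho_0)$ is self-dual and projective over $G_{\ev,s}T$, see \cite[II.10.1--2]{Ja}. A lowest weight vector spans a line in $L$ which is stable under the negative Borel subgroup. The tensor identity and left exactness of $H^0$ therefore give an inclusion $0\ne H^0(\kappa)\subset\St\otimes L$. By adjunction we obtain a surjection of $G$-modules
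$$M:=\Ind\bigl(\St\otimes H^0(\kappa)\bigr)\;\twoheadrightarrow\; L.$$
The module $M$ is projective over $G_sT$, and its weights are $\le\tau+(p^s-1)\rho_0+\kappa=\eta$.

Let $M'$ be the component of $M$ in the $G$-block of $L$. It is again projective over $G_sT$, so $M'\twoheadrightarrow L$ lifts to a morphism $M'\to\nabla_s(\eta)$. This lift is surjective, as $L$ is the top of $\nabla_s(\eta)$. Hence $\eta$ is a weight of $M'$. It is a maximal one, so $M'$ has a $G$-composition factor of highest weight $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(1)]
By \ref{SecSub}, a non-split extension between $L(\la)$ and $L(\mu)$ restricts, for large $r$, to a non-split extension between $L_r(\la)$ and $L_r(\mu)$. So $\la\sim\mu$ implies $\la\approx\mu$.

Conversely, assume that $\la\approx_r\mu$. By Lemma~\ref{LemMono}(1) we may enlarge $r$ so that Lemma~\ref{LemShift} applies to $\la$ and $\mu$ with $s=r$. Then $\la^\flat+2p^r\rho_0\approx_r\mu^\flat+2p^r\rho_0$, and \eqref{EqTrans} gives $\la^\flat\approx_r\mu^\flat$. For large $s$, Lemmas~\ref{LemDeep} and~\ref{LemShift} now yield
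$$\la\;\sim\;\la^\flat+2p^s\rho_0\;\sim\;\mu^\flat+2p^s\rho_0\;\sim\;\mu.\qedhere$$
\end{proof}

\section{Supergroups of rank one}\label{SecOne}

In this section $K$ is a quasireductive supergroup with maximal torus $T$ and Lie superalgebra $\fk$. Roots, modules and the relation $\approx$ all refer to $K$.

\subsection{Lines without even roots}

\begin{lemma}\label{LemTorus}
Assume that $K_{\ev}=T$. Every root vanishes on $[\fk_{\ob},\fk_{\ob}]$. The $\approx$-class of $\la$ is the coset through $\la$ of the group generated by the weights of the radical $R$ of the form $\la([\cdot,\cdot])$ on $\fk_{\ob}$.
\end{lemma}
\begin{proof}
Let $x,y,z\in\fk_{\ob}$ be non-zero vectors of weights $\beta,-\beta,\gamma$, with $\gamma\ne0$. If $\gamma\ne\pm\beta$, then $[x,z]=[y,z]=0$, and the Jacobi identity gives $\gamma([x,y])=0$. If $\gamma=\pm\beta$, then $[x,x]=0$. Hence $[[x,y],x]=0$, and again $\gamma([x,y])=0$.

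It follows that the modules over $K=K_rT$ with weights in $\la+\mZ\Phi$ are the graded modules over the Clifford superalgebra of $\la([\cdot,\cdot])$. A $T$-stable complement of $R$ identifies this algebra with $C\otimes\wedge R$, where $C$ is semisimple. The simple modules are the shifts of one simple $C$-module $S$. The projective cover of $S$ is $S\otimes\wedge R$, whose composition factors are the shifts of $S$ by the weights of $\wedge R$.
\end{proof}

\subsection{Lines with an even root}
We write $\rho_K=\rho_0-\tau/2$. The first case of the next lemma is classical, and the second concerns $OSp(1|2)$, which is studied in \cite{MZ2}.

\begin{lemma}\label{LemEven}
Assume that $\Phi_{\oa}=\{\pm\alpha\}$ with $\alpha>0$, and set $\nu=\la+\rho_K$. In the two cases below, we have $\mu\approx\la$ if and only if
$$\mu+\rho_K\in\{\nu,s_\alpha\nu\}+p^{a+1}\mZ\alpha.$$
\begin{enumerate}
\item We have $\fk_{\ob}=0$, and $a=v_p\langle\nu,\alpha^\vee\rangle$.
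\item We have $\fk_{\ob}=kx\oplus ky$, where $x$ and $y$ have weights $\pm\alpha/2$ and $[x,x]\ne0$, and $a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the rank one case of \cite[II.9.22]{Ja}. We recall the argument. Set $n=\langle\nu,\alpha^\vee\rangle$. If $p\nmid n$, then $\Delta_1(\la)$ has two composition factors, and the second arises by reflecting $n$ in the nearest smaller multiple of $p$. Lemma~\ref{LemMono}(2) gives the claim for $a=0$. For $SL_2$, the functor $\St_a\otimes(-)^{[a]}$ preserves simple modules and characters of standard modules, and it multiplies $n$ by $p^a$. This gives the claim for $a<\infty$. For $n=0$, all $\Delta_r(\la)$ are simple.

In Part (2), the space $\fk_{\ob}$ is the natural module of the root $SL_2$. The bracket maps the simple module $S^2\fk_{\ob}$ isomorphically onto the root $\mathfrak{sl}_2$. So $[y,y]\ne0$, and we can arrange that $[x,y]$ is the coroot of $\alpha$. Set $j=\langle\la,\alpha^\vee\rangle$. The module $\Delta_1(\la)$ has a basis $\{y^mv\mid 0\le m<2p\}$, with $xy^mv=c_my^{m-1}v$ and $c_{m+1}=j-m-c_m$. Hence
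$$c_{2i}=-i\qquad\text{and}\qquad c_{2i+1}=j-i.$$
For $0<m<2p$, the scalar $c_m$ vanishes only at $m=2\bar\jmath+1$, where $0\le\bar\jmath<p$ is the residue of $j$. So $\Delta_1(\la)$ has two composition factors. The second arises by reflecting $\langle\nu,\alpha^\vee\rangle=j+\frac12$ in the nearest smaller multiple of $p$. The module $\nabla_1(\la)$ has the same character. Thus the stated set is a class of $\approx_1$, and Lemma~\ref{LemMono}(2) applies.
\end{proof}

Recall that $Q(n)$ is the pair $(GL_n,\mathfrak{gl}_n)$, with odd bracket $[x,y]=xy+yx$.

\begin{lemma}\label{LemQ}
Let $K=Q(2)\times Q(1)^{n-2}$ and $\alpha=\eps_1-\eps_2$. The $\approx$-class of $\la$ is
$$\begin{cases}\la+\mZ\alpha,&\text{if }p\mid\la_1+\la_2,\\ \{\la,s_\alpha\la\}+p^{a+1}\mZ\alpha,\ \text{ with }a=v_p(\la_1-\la_2),&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
Let $K'=(K_{\ev},\mathfrak{sl}_2)\subset K$. Its odd bracket is $[x,y]=\mathrm{tr}(xy)I$, where $I\in\mathfrak{gl}_2$ is the identity matrix. We claim that $K$ and $K'$ have the same relation $\approx_r$.

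The module $L_r^K(\la)$ is a quotient of $D(K_r)\otimes_{D(K'_r)}S$, for any simple $K'_rT$-submodule $S$ of it. All weights of $\fk_{\ob}/\mathfrak{sl}_2$ are zero, so the character of this induced module is a multiple of $\ch S$. Hence $\ch L_r^K(\la)$ is a multiple of $\ch L_r^{K'}(\la)$. The characters of $\Delta_r(\la)$ for $K$ and $K'$ are also proportional, and so are those of $\nabla_r(\la)$. The claim follows from Lemma~\ref{LemStand}(2).

We now work with $K'$. The central element $I$ acts by the scalar $z=\la_1+\la_2\in k$ on the block of $\la$. Let $\bar e,\bar h,\bar f$ be the standard basis of the odd $\mathfrak{sl}_2$, and let $e$ be the even root vector for $\alpha$. If $z=0$, then $u(\la)=kv$ with $\bar hv=0$. In $\Delta_r(\la)$ we find $e\bar fv=\bar hv=0$ and $\bar e\bar fv=zv=0$. So $\bar fv$ is a highest weight vector and $\la\approx\la-\alpha$.

Assume that $z\ne0$. Let $C$ be the superalgebra generated by an odd element $\vartheta$ with $\vartheta^2=z$. The map $x\mapsto x\otimes\vartheta$ identifies the Clifford superalgebra of $\mathfrak{sl}_2$ with $\mathrm{End}(k^2)\otimes C$, equivariantly for $GL_2$. Therefore $E\mapsto k^2\otimes C\otimes E$ is an equivalence from the ordinary $K_{\ev,r}T$-modules on which $I$ acts by $z-1$ to the $K'_rT$-modules on which $I$ acts by $z$. It adds $\eps_1$ to highest weights, so the result follows from Lemma~\ref{LemEven}(1).
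\end{proof}

\section{The classical and exceptional supergroups}\label{SecExpl}

\subsection{Supergroups of basic type}

\subsubsection{}
We say that $G$ is of \emph{basic type} if $\fg_{\ob}^T=0$, all root spaces are one-dimensional, and each $\Phi\cap\ell_i$ is one of the following:
\begin{itemize}
\item a pair $\pm\alpha$ of even roots;
\item a pair $\pm\beta$ of odd roots, which we call \emph{isotropic};
\item a set $\{\pm\beta,\pm2\beta\}$, with $\pm\beta$ odd, $\pm2\beta$ even and $[\fg_\beta,\fg_\beta]\ne0$.
\end{itemize}
Examples are $GL(m|n)$ and the connected orthosymplectic supergroup $SOSp(m|2n)$. For $p>3$ we also have the exceptional supergroups of types $D(2,1;\zeta)$, with $\zeta\ne0,-1$, and $G(3)$ and $F(4)$, see \cite{CSW}.

Set $\rho=\rho_0-\tau/2$. For isotropic $\beta$, let $h_\beta$ be the bracket of non-zero vectors in $\fg_\beta$ and $\fg_{-\beta}$. Since $p$ is odd, the scalar $\nu(h_\beta)\in k$ is defined for $\nu\in X+\rho$. We call $\nu$ \emph{atypical} if some $\nu(h_\beta)$ vanishes, and \emph{typical} otherwise. For $\alpha\in\Phi_{\oa}$ we set
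$$a_\alpha(\nu)=\begin{cases}0,&\text{if }\alpha/2\in\Phi,\\ v_p\langle\nu,\alpha^\vee\rangle,&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{ThmBasic}
Let $G$ be of basic type and $\la,\mu\in X^+$. Then $\la\sim\mu$ if and only if $\la+\rho$ and $\mu+\rho$ are connected in $X+\rho$ by a sequence of the following moves:
\begin{itemize}
\item[(i)] $\nu\mapsto s_\alpha\nu$, for $\alpha\in\Phi_{\oa}$;
\item[(ii)] $\nu\mapsto\nu+p^{a_\alpha(\nu)+1}\alpha$, for $\alpha\in\Phi_{\oa}$;
\item[(iii)] $\nu\mapsto\nu+\beta$, for isotropic $\beta$ with $\nu(h_\beta)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\chi_i$ be the sum of the even roots minus the sum of the odd roots in the unipotent radical of $P_i$. Then
$$\la+\rho=(\la+\theta_i)+\rho_{K_i}+\chi_i/2.$$
If $\alpha\in\ell_i$ is even, then $\chi_i$ is fixed by $s_\alpha$. If $\beta\in\ell_i$ is isotropic, then $\chi_i(h_\beta)$ is the supertrace of a bracket on a $K_i$-module, so it is zero. In that case also $\rho_{K_i}(h_\beta)=0$, by Lemma~\ref{LemTorus}. The statement now follows from Theorem~\ref{ThmMain} and Lemmas~\ref{LemTorus} and~\ref{LemEven}.
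\end{proof}

\subsection{Orthosymplectic and exceptional supergroups}

\subsubsection{}
Let $G=SOSp(m|2n)$, with $m=2l$ or $m=2l+1$. We write $\nu\in X+\rho$ as
$$\nu=\sum_{i=1}^lx_i\eps_i+\sum_{j=1}^ny_j\delta_j.$$
The coordinates lie in $\mZ$ if $m$ is even and in $\mZ+\frac12$ if $m$ is odd, so they have residues in $\mF_p$. We have $\nu(h_\beta)=0$ for $\beta=\eps_i\pm\delta_j$ if and only if $x_i=\pm y_j$ in $\mF_p$. The \emph{core} of $\nu$ is the element
$$\sum_{i=1}^l[x_i^2]-\sum_{j=1}^n[y_j^2]$$
of the free abelian group on the set $\mF_p$. The lattice $\mZ\Phi$ equals $X$ if $m$ is odd. If $m$ is even, it consists of the weights with even coordinate sum.

\begin{theorem}\label{ThmClosed}
Let $G=SOSp(m|2n)$ with $m,n\ge1$, or let $p>3$ and $G$ be exceptional. Take $\la,\mu\in X^+$ and set $\nu=\la+\rho$.
\begin{enumerate}
\item If $\nu$ is typical, then $\la\sim\mu$ if and only if
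$$\mu+\rho\;\in\; W\nu+\sum_\Psi p^{a_\Psi+1}\mZ\Psi.$$
Here $\Psi$ runs over the irreducible components of $\Phi_{\oa}$, and $a_\Psi=\min_{\alpha\in\Psi}a_\alpha(\nu)$.
\item If $G$ is orthosymplectic and $\nu$ is atypical, then $\la\sim\mu$ if and only if $\la-\mu\in\mZ\Phi$ and the weights $\la+\rho$ and $\mu+\rho$ have the same core.
\item If $G$ is exceptional and $\nu(h_\beta)=0$ for an isotropic root $\beta$, then $\la\sim\mu$ if and only if
$$\mu+\rho\;\in\; W(\nu+\mZ\beta)+p\mZ\Phi.$$
\end{enumerate}
\end{theorem}

The proof rests on two lemmas which produce the required translations.

\begin{lemma}\label{LemLattice}
Let $\Psi$ be an irreducible root system, with $p>3$ if it is of type $G_2$. Let $\nu$ be an integral weight for which $a=\min_{\alpha\in\Psi}v_p\langle\nu,\alpha^\vee\rangle$ is finite. Then the roots at which the minimum is attained generate $\mZ\Psi$.
\end{lemma}
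\begin{proof}
Call these roots good, and let $\Gamma$ be the lattice they generate. Reflections in good roots preserve $\Gamma$. A reflection in any other root fixes $\nu$ modulo $p^{a+1}\mZ\Psi$, so it permutes the good roots. Thus $\Gamma$ is stable under the Weyl group.

Let $d\in\{1,2,3\}$ be the ratio of the squared root lengths. Then $d$ times any coroot is an integral combination of coroots of short roots. Since $p\nmid d$, some short root is good. Its conjugates generate $\mZ\Psi$.
\end{proof}

\begin{lemma}\label{LemAtyp}
Let $G$ be as in Theorem~\ref{ThmClosed} and let $\nu$ be atypical. Then $\nu$ is connected to every element of $\nu+p\mZ\Phi$ by the moves in Theorem~\ref{ThmBasic}.
\end{lemma}
\begin{proof}
Let $\nu(h_\beta)=0$. This condition persists on $\nu+\mZ\beta+pX$. In each of the root systems concerned, $\mZ\Phi$ is generated by $\beta$ and the even roots $\alpha$ with $\langle\beta,\alpha^\vee\rangle\ne0$, and these pairings are $\pm1$ or $\pm2$. It suffices to realise translation by $p$ times each generator. For $\beta$, repeat move (iii). For $\alpha$, choose $t\in\{0,1\}$ with $a_\alpha(\nu+t\beta)=0$, and use
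$$\nu\;\mapsto\;\nu+t\beta\;\mapsto\;\nu+t\beta+p\alpha\;\mapsto\;\nu+p\alpha.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClosed}]
We begin with Part (1). All elements of the displayed set are typical and have the same numbers $a_\Psi$. So the set is closed under the moves. It remains to connect each of its elements to its translates by $p^{a_\Psi+1}\mZ\Psi$. If $\Psi$ does not contain twice an odd root, this follows from Lemma~\ref{LemLattice}, because these translations do not change the set of good roots.

Otherwise $a_\Psi=0$, and either $\Psi$ has rank one, in which case there is nothing to prove, or $m$ is odd and $\Psi$ is of type $C_n$. Translation by $2p\delta_j$ is then always allowed. For $i\ne j$, one of the integers $y_i\pm y_j$ is non-zero, as $y_i\in\mZ+\frac12$. This allows a translation by $p^e(\delta_i\pm\delta_j)$ for some $e\ge1$. That vector is congruent to $p(\delta_i+\delta_j)$ modulo $2p\mZ\delta_i+2p\mZ\delta_j$, so we obtain all of $p\mZ\Psi$.

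Next we prove Part (2). The moves preserve the core and the coset of $\mZ\Phi$. Conversely, take two weights with the same core and the same coset, one of which is atypical. For each of them, choose a maximal set of disjoint pairs $(i,j)$ with $x_i^2=y_j^2$ in $\mF_p$. The number of pairs, and the squares of the residues of the unpaired coordinates, are determined by the core. By move (iii) we can give every paired coordinate the residue $0$.

The residues of the two weights now differ by signed permutations of the $x_i$ and of the $y_j$. Some $x_i$ has residue $0$, so we can take this signed permutation in $W$, also when $m$ is even. After applying it, the two weights differ by an element of $pX\cap\mZ\Phi$. This is $p\mZ\Phi$, since $\mZ\Phi$ has index at most two in $X$. Lemma~\ref{LemAtyp} concludes the argument.

Finally we prove Part (3). By Lemma~\ref{LemAtyp}, the displayed set is connected by the moves. It is clearly closed under (i) and (ii). For closure under (iii), it suffices by $W$-invariance to consider $\nu'\in\nu+\mZ\beta+p\mZ\Phi$ with $\nu'(h_{\beta'})=0$, for an isotropic root $\beta'\ne\pm\beta$. Up to sign and the action of $W$, we have $\beta=\eps_1+\eps_2+\eps_3$ for $D(2,1;\zeta)$, $\beta=\delta+\eps_1$ for $G(3)$, and $\beta=\frac12(\delta+\eps_1+\eps_2+\eps_3)$ for $F(4)$. In each case one sees that $\beta'=\pm s_\alpha\beta$ for some even root $\alpha$.

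The element $h_{\beta'}$ is then a non-zero multiple of $h_\beta-\alpha(h_\beta)h_\alpha$, where $h_\alpha$ is the coroot. In terms of the invariant form, $\alpha(h_\beta)$ is a non-zero multiple of $\langle\beta,\alpha^\vee\rangle(\alpha,\alpha)$, which is non-zero in $k$ since $p>3$. It follows that $\nu'(h_\alpha)=0$, and so $s_\alpha\nu'\in\nu'+p\mZ\Phi$. Therefore $s_\alpha(\nu'+\beta')$ lies in $\nu+\mZ\beta+p\mZ\Phi$, as required.
\end{proof}

\subsection{The queer supergroup}
Let $G=Q(n)$. For $\la\in X=\mZ^n$ and $x\in\mF_p$, we set
$$d_x(\la):=\#\{i\mid\la_i=x\text{ in }\mF_p\}-\#\{i\mid\la_i=-x\text{ in }\mF_p\}.$$

\begin{theorem}\label{ThmQ}
Let $\la,\mu\in X^+$.
\begin{enumerate}
\item Assume that all $\la_i$ have the same non-zero residue, and set $a=\min_{i,j}v_p(\la_i-\la_j)$. Then $\la\sim\mu$ if and only if $\mu\in S_n\la+p^{a+1}\mZ\Phi$.
\item In all other cases, $\la\sim\mu$ if and only if $\sum_i\la_i=\sum_i\mu_i$ and $d_x(\la)=d_x(\mu)$ for all $x\in\mF_p$.
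\end{enumerate}
\end{theorem}
\begin{proof}
All $\theta_i$ vanish, and each $K_i$ is as in Lemma~\ref{LemQ}. By Theorem~\ref{ThmMain}, the relation $\approx$ is thus generated by the action of $S_n$ and the translations by
$$\eps_i-\eps_j\quad\text{if }p\mid\la_i+\la_j,\qquad\text{and}\qquad p^{v_p(\la_i-\la_j)+1}(\eps_i-\eps_j)\quad\text{otherwise.}$$
In Part (1) the first kind of translation never applies, and the claim follows from Lemma~\ref{LemLattice}.

In Part (2), the stated quantities are invariant under these moves. The weights in Part (1) are those with $d_x=n$ for some $x$, so they cannot have the same invariants as $\la$. For any other weight, translation by $p(\eps_i-\eps_j)$ is allowed if the $i$th and $j$th residues are distinct or both zero. These roots generate $\mZ\Phi$, so all of $p\mZ\Phi$ is allowed.

With translations of the first kind we can replace any pair of residues $x,-x$ by $0,0$. Once no non-zero pair is left, the numbers $d_x$ determine the multiset of residues. After a permutation, two weights with the same invariants then differ by an element of $pX$ with coordinate sum zero, that is, by an element of $p\mZ\Phi$.
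\end{proof}

\subsection{Further examples and comments}
By Lemma~\ref{LemTorus}, if the line through an odd root $\beta$ contains no even root and $\dim\fg_\beta>\dim\fg_{-\beta}$, then $\la\approx\la+\beta$ for all $\la$. By Lemma~\ref{LemDeep}, every coset of $\mZ\Phi$ meets $X^+$.

\begin{example}
Let $S$ be a simply connected simple group of rank at least two, with Lie algebra $\fs$. The superalgebra of \cite{CC} corresponds to the pair $(S\times\mathbb{G}_m,\ \fs\otimes\xi\oplus k\partial_\xi)$. Its odd roots are $\pm\delta$ and $\alpha-\delta$, for the roots $\alpha$ of $S$. The observation above applies to $-\delta$ and to all $\alpha-\delta$, and these generate $\mZ\Phi$. So the blocks are labelled by the weight lattice of $S$ modulo its root lattice. The count obtained in \cite{CC} over $\mathbb{C}$ thus holds in every odd characteristic.
\end{example}

\begin{example}
For the periplectic supergroup $P(n)$ with $n\ge2$, the observation applies to the roots $2\eps_i$. So each class is stable under $2X$. For an even root $\alpha$, every coset of $2X$ contains a weight to which Lemma~\ref{LemEven}(1) applies with $a=0$. Since $p\alpha\in\alpha+2X$, the classes are the two cosets of $\mZ\Phi$. With the next remark, this recovers the four blocks found in \cite{MZ3}.
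\end{example}

\begin{remark}\label{RemParity}
If parity shifts are distinguished, each of our blocks is either one block or the union of two blocks exchanged by the parity shift. The second possibility always holds when $\fg_{\ob}^T=0$ and the parity of the roots extends to a homomorphism $\mZ\Phi\to\mZ/2$. This covers Theorem~\ref{ThmClosed} and the two examples above.
\end{remark}

\begin{question}
For an arbitrary quasireductive supergroup, Theorem~\ref{ThmMain} and Lemma~\ref{LemTorus} leave only those $K_i$ to be computed which have an even root. We have treated three such types. Is there one formula for the relation $\approx$ which covers every quasireductive supergroup whose roots lie on a line?
\end{question}

\end{document}
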